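\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\brt}{\mathcal G}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\Order}{\mathcal O}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hess}{Hess}

\title[The broken ray transform near a convex reflector]{Uniqueness near a convex reflector for the broken ray transform}
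\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a support theorem for the weighted broken ray transform at a convex reflecting boundary.
On an analytic manifold of dimension at least three, under standard conditions on the geodesics of the boundary, the transform determines a continuous function in a whole neighborhood of the boundary.
Previously only the Taylor series of a smooth function was known to be determined.
A suitable convex function gives injectivity on the whole manifold.
In the Euclidean disc, the transform is injective if the set of tomography is an arc longer than half of the circle.
If the arc is shorter than that, the transform does not even determine the boundary values of a smooth function.
This answers a question of Ilmavirta.
\end{abstract}

\subjclass[2020]{Primary 53C65, 44A12; Secondary 35A27, 37C83}
\keywords{Broken ray transform, support theorem, glancing billiards, analytic wave front set}

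\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold with boundary and let $E\subset\partial M$ be an open set, the set of tomography.
The broken ray transform of a function $f$ on $M$ records the integrals of $f$ over the billiard trajectories (broken rays) that begin and end in $E$.
We ask how much of $f$ it determines near a convex part of the boundary where no measurements are made.

Ilmavirta~\cite{I:bdy} studied this question by letting broken rays converge to a boundary geodesic $\sigma$ with endpoints in $E$ along which $\partial M$ is strictly convex.
His main theorem recovers the integral of $\sff(\dot\sigma,\dot\sigma)^{-k/3}\partial_\nu^kf$ over $\sigma$ once the normal derivatives of lower order are known.
If the resulting weighted ray transforms on $\partial M$ are injective, one obtains the Taylor series of $f$ at the boundary.
This does not give the value of $f$ at any interior point.

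We do not pass to the limit in the data.
Instead we use nearly glancing rays to locate the analytic singularities of $f$.
Such a ray has a great many conjugate points, and in general these allow singularities to cancel.
Our main observation concerns a covector $\xi+\lambda\,\der y$ at distance $y$ from the boundary.
If $\abs{y\lambda}$ is small compared to $\abs\xi$, then cancellation can only come from conjugate points of the boundary geodesic.
In the coordinate $\log y$ these covectors fill a cone of fixed opening, and the boundary is infinitely far away.
Microlocal analytic continuation can therefore move along the boundary without losing contact with it.

\subsection{Main results}

Our main result is theorem~\ref{thm:spt}.
Suppose that the manifold and the weight are analytic, that $\dim M\geq3$, and that $f$ is a continuous function with vanishing broken ray transform.
Then a geodesic $\sigma$ as above can touch the set $\partial M\cap\spt f$ from outside only if it meets this set again at a conjugate point.

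It follows that $f$ is determined in a neighborhood of a strictly convex boundary if there are enough boundary geodesics without conjugate points, or if the reflector carries a strictly convex function (corollary~\ref{cor:collar}).
If $M$ carries a strictly convex function that does not decrease in the inward direction on the reflector, the transform is injective (corollary~\ref{cor:global}).

One would like to say that a strictly convex boundary and any nonempty open $E$ suffice.
Theorem~\ref{thm:disc} shows that this is false already in the Euclidean disc, and it finds the threshold.
The transform is injective when $E$ is an arc longer than $\pi$.
When $E$ is shorter than $\pi$, the boundary values of the smooth functions in the kernel are dense among the functions that vanish on $E$ and have mean zero.

The theorem of~\cite{I:bdy} holds for $C^3$ metrics, whereas theorem~\ref{thm:spt} needs analyticity.
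In dimension three, analyticity of the weight cannot be replaced by smoothness (remark~\ref{rmk:examples}).
We do not know whether it can in higher dimensions, or whether the unweighted result holds for smooth metrics.
For the disc we leave open the arc of length exactly~$\pi$.

\subsection{Earlier and related results}

The broken ray transform arises in partial data problems for Schr\"odinger operators~\cite{E,KS}; see~\cite{JR} for a survey.
Flat reflectors can be removed by unfolding~\cite{H,I:refl}.
Energy estimates were applied to broken rays by Mukhometov~\cite{Mu} and Eskin~\cite{E}.
They give injectivity for a concave reflector~\cite{IS,IP}, but the boundary term has the wrong sign for a convex one.
For general strictly convex reflectors we know of no uniqueness result beyond~\cite{I:bdy}.

In the disc, injectivity for every open $E$ was proved in~\cite{I:disk} for functions that are quasianalytic in the angular variable.
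It was asked there whether this assumption can be dropped, and the question is repeated for smooth functions in~\cite{dHI}.
Zhang~\cite{Z} showed that conjugate points created by a curved mirror in the plane cause cancellation of singularities, as they do for geodesics~\cite{MSU}.
Cancellation gives a kernel modulo smooth errors, and the work in theorem~\ref{thm:disc} is to remove the errors.

Proving support theorems by microlocal analytic continuation is due to Boman and Quinto~\cite{BQ}.
The method was developed for curves in~\cite{SU,FSU}, and we use it in the form given by Mazzucchelli, Salo and Tzou~\cite{MST}.
Our use of convex functions follows Uhlmann and Vasy~\cite{UV}.
That the billiard map near the boundary is close to a flow goes back to Lazutkin~\cite{L} and Melrose~\cite{Me}.
In the disc we use the ridge polynomials of Logan and Shepp~\cite{LS}, and a Fourier series reduction of the kind used for V-lines by Moon and Haltmeier~\cite{MH}.

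\subsection{Outline}

Section~\ref{sec:results} fixes the notation, states the theorems and derives the corollaries.
Section~\ref{sec:lemmas} contains the lemmas on singularities and nearly glancing rays, and theorem~\ref{thm:spt} is proved in section~\ref{sec:proof}.
Section~\ref{sec:disc} treats the disc and is independent of sections~\ref{sec:lemmas} and~\ref{sec:proof}.

\section{Notation and precise statement of results}
\label{sec:results}

\subsection{Notation and assumptions}

Throughout, $M$ is a compact domain with analytic boundary in an analytic Riemannian manifold $\tilde M$ of dimension $m$, and $E\subset\partial M$ is open.
Near the boundary we write points as $(z,y)$, where $z\in\partial M$ is the closest boundary point and $y$ is the signed distance, positive in $M$.
The inward normal is $\nu=\partial_y$.
The second fundamental form is $\sff=-\frac12\partial_yg$, and we call $\partial M$ strictly convex if $\sff$ is positive definite.

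A broken ray is a unit speed curve $\gamma:[0,L]\to M$ made of finitely many geodesic segments, joined on $\partial M$ by the law of reflection.
Reflections on $E$ are allowed.
Let $w$ and $a$ be real analytic functions on the unit sphere bundle $S\tilde M$, and assume that $w$ does not vanish on $S\partial M$.
For $f\in C(M)$ and a broken ray with endpoints in $E$ we set
\begin{equation*}
\brt f(\gamma)=\int_0^Lw(\dot\gamma(t))\exp\left(\int_0^ta(\dot\gamma(s))\,\der s\right)f(\gamma(t))\,\der t .
\end{equation*}

A unit speed geodesic segment $\sigma$ of $\partial M$ is \emph{admissible} if its endpoints are in $E$ and $\sff(\dot\sigma,\dot\sigma)>0$ along it.
A nonzero covector $\xi\in T_p^*\partial M$ is an \emph{exterior conormal} of a closed set $K\subset\partial M$ if $\xi=\der\phi(p)$ for a smooth function $\phi$ whose restriction to $K$ has a local maximum at $p\in K$.

\subsection{Statement of results}

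\begin{theorem}
\label{thm:spt}
Let $m\geq3$ and let $f\in C(M)$ satisfy $\brt f=0$.
Put $K=\partial M\cap\spt f$.
\begin{enumerate}
\item If $p\in E$ and $\sff(v,v)>0$ for some $v\in T_p\partial M$, then $p\notin K$.
\item Let $\xi$ be an exterior conormal of $K$ at $p$, and let $\sigma$ be an admissible geodesic with $\sigma(0)=p$ and $\xi(\dot\sigma(0))=0$.
Let $J$ be the Jacobi field of $\partial M$ along $\sigma$ with $J(0)=0$ and $J'(0)=\xi^\sharp$.
Then $J(t)=0$ for some $t\neq0$ with $\sigma(t)\in K$.
\end{enumerate}
\end{theorem}

A boundary point lies outside $K$ precisely when $f$ vanishes in a neighborhood of it in $M$.
The first part involves no reflections and is essentially known~\cite{SU}.
The second part only uses broken rays in an arbitrarily small neighborhood of~$\sigma$.

\begin{corollary}
\label{cor:collar}
Let $m\geq3$ and let $\partial M$ be strictly convex.
Assume one of the following.
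\begin{enumerate}
\item[(a)] For every $p\in\partial M\setminus E$ and every nonzero $\xi\in T_p^*\partial M$, some admissible geodesic passes through $p$, is normal to $\xi$ there, and has no point conjugate to $p$.
\item[(b)] Some $\phi\in C^\infty(\partial M)$ has positive definite Hessian on $\partial M\setminus E$.
\end{enumerate}
Then there is $h>0$ such that $\brt f$ determines any $f\in C(M)$ in the set $\{x\in M;\,d(x,\partial M)<h\}$.
\end{corollary}

\begin{proof}
Let $\brt f=0$.
Then $K\subset\partial M\setminus E$ by theorem~\ref{thm:spt}.
Suppose $K\neq\emptyset$.

In case (a), $E$ meets every component of $\partial M$.
Hence there are points outside $K$ arbitrarily close to $K$, and the distance from such a point gives an exterior conormal.
This contradicts theorem~\ref{thm:spt}.

In case (b), let $p$ maximize $\phi$ on $K$.
If $\der\phi(p)\neq0$, let $\xi=\der\phi(p)$.
Otherwise $p$ is a strict local minimum of $\phi$, hence isolated in $K$, and we take any $\xi\neq0$.
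In both cases $\xi$ is an exterior conormal.
Let $\sigma$ be a geodesic through $p$ normal to $\xi$.
Then $(\phi\circ\sigma)'(0)=0$, and $(\phi\circ\sigma)''$ has a positive lower bound while $\sigma$ is in $\partial M\setminus E$.
So $\sigma$ enters $E$ in both directions, and we stop it just after it has done so.
Since $\phi\circ\sigma(t)>\phi(p)$ for $t\neq0$, it meets $K$ only at $t=0$.
This again contradicts theorem~\ref{thm:spt}.

Thus the Banach space $\ker\brt$ is the union of its closed subspaces of functions vanishing within distance $1/j$ of $\partial M$, $j\geq1$.
By Baire's theorem it equals one of them.
\end{proof}

Conditions like (a) and (b) are the usual ones for inverting weighted ray transforms on $\partial M\setminus E$; compare~\cite{FSU,UV}.
Where~\cite[Corollary~2]{I:bdy} gives the Taylor series of a smooth function, corollary~\ref{cor:collar} gives the function itself near the boundary, and the function only has to be continuous.

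\begin{corollary}
\label{cor:global}
Let $m\geq3$, let $\partial M$ be strictly convex, and let $w$ vanish nowhere.
Suppose that some $\phi\in C^\infty(M)$ has positive definite Hessian and satisfies $\partial_\nu\phi\geq0$ on $\partial M\setminus E$.
Then $\brt$ is injective on $C(M)$.
\end{corollary}

\begin{proof}
The Hessian of $\phi|_{\partial M}$ is $\Hess\phi+(\partial_\nu\phi)\sff$, so condition (b) holds.
If $\brt f=0$ and $f\neq0$, then $\spt f$ is a compact subset of the interior.
Let $x$ maximize $\phi$ on $\spt f$.
The support of a continuous function has no isolated points, so $\der\phi(x)\neq0$.

Let $\gamma$ be a billiard trajectory through $x$ normal to $\der\phi(x)$.
Its reflections are transversal by strict convexity, and they do not accumulate (see the comment after lemma~\ref{lma:billiard}).
On each segment $(\phi\circ\gamma)''$ has a fixed positive lower bound, and at a reflection outside $E$ the derivative $(\phi\circ\gamma)'$ does not decrease.
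Hence $\gamma$ reaches $E$ in both directions, and until then it meets $\spt f$ only at $x$.
Lemma~\ref{lma:wf} below now contradicts the fact (A3) stated before it.
\end{proof}

For example, let $M\subset\R^m$, $m\geq3$, have a strictly convex analytic boundary, and let $x_0\notin M$.
With $\phi(x)=\abs{x-x_0}^2$ we see that $\brt$ is injective whenever $\partial M\setminus E$ is contained in the part of the boundary visible from $x_0$.

\begin{remark}
\label{rmk:examples}
The following examples show the role of the hypotheses.
Let $M=[-1,1]\times N$ with the metric $\der r^2+\cosh^2(r)g_N$, where $N$ is closed, and let $E=\{-1,1\}\times E_0$.
The boundary is strictly convex.
Along a broken ray $(r,z)$ the quantity $c=\cosh^2(r)\abs{\dot z}_{g_N}$ is constant and $z$ follows a geodesic of $N$.
Let $f=\psi(z)/\cosh^2r$ with $\psi=0$ on $E_0$, and let $a=0$.
The integral of $f$ over a broken ray with endpoints in $E$ is zero if $c=0$.
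Otherwise it is $1/c$ times the integral of $\psi$ over a geodesic of $N$ with endpoints in $E_0$.

First take $N=S^{m-1}$, $w=1$, a small cap $E_0$, and an odd function $\psi$.
Then $\brt f=0$.
So in every dimension some condition like (a) or (b) is needed.
If $\spt\psi$ consists of two small antipodal balls, the conjugate points in theorem~\ref{thm:spt} do occur.

Next let $m=3$.
Boman~\cite{B} constructed a nonzero $\psi\in C_0^\infty(\R^2)$ and a smooth positive weight $\mu$, depending on the point and the line, such that $\mu\psi$ integrates to zero over every line.
Place a closed disc with $\spt\psi$ in its interior in a large flat torus $N$, let $E_0$ be its complement, and extend $\mu$ to a smooth positive function on $SN$.
Take $w=\chi(c)\mu(z,\dot z/\abs{\dot z})$, where $\chi$ is smooth, vanishes near $0$ and equals one on $[1,\infty)$.
Then $w$ is smooth, it is positive on $S\partial M$, and (a) holds, but $\brt f=0$.
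So corollary~\ref{cor:collar} fails for smooth weights when $m=3$.
\end{remark}

When $m=2$, no boundary geodesic is normal to a nonzero covector.
For the disc we have instead the following.

\begin{theorem}
\label{thm:disc}
Let $D\subset\C$ be the closed unit disc, let $w=1$ and $a=0$, and let $E\subset\partial D$ be a nonempty open arc of length $\abs E$.
\begin{enumerate}
\item If $\abs E>\pi$, then $\brt$ is injective on $C(D)$.
\item If $\abs E<\pi$, then the closure in $C(\partial D)$ of
\begin{equation*}
\{f|_{\partial D};\ f\in C^\infty(D),\ \brt f=0\}
\end{equation*}
is the space of all continuous functions that vanish on $E$ and have mean zero.
In particular, $\brt$ has an infinite dimensional kernel in $C^\infty(D)$.
\end{enumerate}
\end{theorem}

The case $k=0$ of~\cite[Theorem~1]{I:bdy} recovers $f|_E$ and $\int_{\partial D}f$.
By part (2), for a short arc no other continuous linear functional of $f|_{\partial D}$ can be recovered.

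\section{Broken rays near admissible geodesics}
\label{sec:lemmas}

\subsection{Analytic singularities}

We denote the analytic wave front set by $\WF_A$.
Let $c_\ell:[t_1,t_2]\to\tilde M$ be an analytic parametrization, by $\ell$ near $0\in\R^{2m-2}$, of the unit speed geodesics close to $c=c_0$.
A vector $V\in\R^{2m-2}$ gives a Jacobi field $J_V=\partial_Vc_\ell|_{\ell=0}$.
A covector $\eta\neq0$ at $c(t)$ with $\eta(\dot c(t))=0$ gives a nonzero covector $\eta^*:V\mapsto\eta(J_V(t))$.
For an analytic weight $W$ and a bounded function $F$ vanishing near the endpoints of $c$, put
\begin{equation*}
RF(\ell)=\int_{t_1}^{t_2}W(\ell,t)F(c_\ell(t))\,\der t .
\end{equation*}
We use three known facts.
\begin{itemize}
\item[(A1)] Every covector of $\WF_A(RF)$ over $\ell=0$ is of the form $\eta^*$ with $(c(t),\eta)\in\WF_A(F)$ \cite[Theorems~8.5.1 and~8.5.4]{Ho}.
\item[(A2)] Suppose that $c$ is a diameter of a small geodesic ball, $F$ is supported inside the ball, and $W\neq0$ along $c$.
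If $(0,\eta^*)\notin\WF_A(RF)$, then $(c(t),\eta)\notin\WF_A(F)$.
This is~\cite[Theorem~1.1]{MST}; the Bolker condition holds because $c$ has no conjugate points.
\item[(A3)] If $\Psi$ is smooth, $\Psi|_{\spt F}$ has a local maximum at $x$, and $\der\Psi(x)\neq0$, then $(x,\der\Psi(x))\in\WF_A(F)$ \cite[Theorem~8.5.6]{Ho}.
\end{itemize}

Let $\gamma$ be a broken ray with endpoints in $E$ that meets $\partial M$ only transversally.
The nearby broken rays have their endpoints in $E$ and form an analytic manifold of dimension $2m-2$, which parametrizes the geodesics close to any one segment of $\gamma$.
We call its tangent vectors at $\gamma$ \emph{variations}.
A variation \emph{fixes} a point of a segment if its Jacobi field on that segment is tangent to the segment at the point.

\begin{lemma}
\label{lma:wf}
Let $\brt f=0$ and let $\gamma$ be as above.
Let $x=\gamma(t_0)$ be an interior point with $w(\dot\gamma(t_0))\neq0$, and let $\eta\in T_x^*M\setminus0$ be normal to $\dot\gamma(t_0)$.
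Suppose that for every $t\neq t_0$ with $\gamma(t)\in\spt f$, and for each closed segment containing the time $t$, there is a variation $V$ that fixes $\gamma(t)$ and has $\eta^*(V)\neq0$.
Then $(x,\eta)\notin\WF_A(f)$.
\end{lemma}

\begin{proof}
Let $F$ be the extension of $f$ by zero, and prolong every segment slightly beyond $M$.
The reflection times depend analytically on the ray.
Hence, near $\gamma$, $\brt f$ is a finite sum of transforms $RF$ with analytic weights.

Let $\chi$ be a cutoff that equals one near $x$ and is supported in a very small ball.
From the sum we separate the integral of $\chi F$ over a short time interval around $t_0$.
The remaining terms are transforms of $F$, $\chi F$ or $(1-\chi)F$.
By (A1), their analytic singularities at $\gamma$ come from times $t\neq t_0$ with $\gamma(t)\in\spt f$.
A covector coming from such a time annihilates all variations that fix $\gamma(t)$, so it is not $\eta^*$.
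The whole sum vanishes, so $\eta^*$ is not in the analytic wave front set of the separated term either.
Now apply (A2).
\end{proof}

\subsection{The billiard map near the boundary}

For $q=(z,v)\in S\partial M$ write $\pi(q)=z$ and $\kappa(q)=\sff(v,v)$.
We work in the set where $\kappa>0$ and put $\tau=2\sqrt{2/\kappa}$.
Let $X$ be the geodesic vector field on $S\partial M$.

Consider the unit speed geodesic through $(z,\rho^2)$ whose velocity there has no normal component and is a positive multiple of $v$.
For small $\rho>0$ it returns to $\partial M$ shortly in both directions.
We call this segment the \emph{chord} $(q,\rho)$ and the point $(z,\rho^2)$ its \emph{apex}.
The formulas below are read in local coordinates, and $\Order(\rho^j)$ means $\rho^j$ times a smooth function.

\begin{lemma}
\label{lma:billiard}
The chord $(q,\rho)$ has a smooth parametrization by $\vartheta\in[-1,1]$ of the form
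\begin{equation}
\label{eq:chord}
\Bigl(z+\tfrac12\rho\vartheta\tau v+\Order(\rho^2),\ \rho^2(1-\vartheta^2)Y\Bigr),
\qquad Y=1+\Order(\rho).
\end{equation}
The chord that follows it after reflection is
\begin{equation}
\label{eq:delta}
\delta(q,\rho)=\bigl(q+\rho\tau X+\Order(\rho^2),\ \rho+b(q)\rho^2+\Order(\rho^3)\bigr)
\end{equation}
for a smooth function $b$.
\end{lemma}

\begin{proof}
The geodesic equation gives $\ddot y=\frac12(\partial_yg)(\dot z,\dot z)$.
It also shows that the acceleration of $z(t)$ as a curve on $\partial M$ is $\Order(\abs y+\abs{\dot y})$.
At time $t=\rho u$ from the apex we thus have
\begin{equation*}
y=\rho^2\bigl(1-\tfrac12\kappa u^2+\Order(\rho)\bigr),\qquad
\dot y=-\rho\kappa u+\Order(\rho^2),
\end{equation*}
and $(z,\dot z/\abs{\dot z})=q+\rho uX+\Order(\rho^2)$.
By the implicit function theorem, $y/\rho^2$ has simple zeros $u_\pm=\pm\tau/2+\Order(\rho)$ that depend smoothly on $(q,\rho)$.
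Parametrizing $[u_-,u_+]$ affinely by $\vartheta$ gives~\eqref{eq:chord}.

The tangential direction and the normal speed at the two ends are
\begin{equation*}
\Psi_\pm(q,\rho)=\bigl(q\pm\tfrac12\rho\tau X+\Order(\rho^2),\ \rho\sqrt{2\kappa}+\Order(\rho^2)\bigr).
\end{equation*}
These maps are local diffeomorphisms at $\rho=0$.
The law of reflection says that $\delta=\Psi_-^{-1}\circ\Psi_+$, which gives~\eqref{eq:delta}.
\end{proof}

In particular, $\log\rho$ changes by $\Order(\rho)$ over a chord whose length is comparable to $\rho$.
So reflections on a strictly convex boundary cannot accumulate in finite time.

Now write $\rho=\eps e^s$ with a small parameter $\eps$.
In the coordinates $(q,s)$, formula~\eqref{eq:delta} becomes
\begin{equation*}
\delta=\mathrm{id}+\eps Z+\Order(\eps^2),\qquad Z=e^s(\tau X+b\,\partial_s).
\end{equation*}
Let $\Phi_T$ be the flow of $Z$.
Then $\delta^{\pm1}$ and $\Phi_{\pm\eps}$ differ by $\Order(\eps^2)$, together with their derivatives.
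Summing these errors with Gr\"onwall's inequality, as in the error bound for Euler's method, gives
\begin{equation}
\label{eq:euler}
\delta^n=\Phi_{n\eps}+\Order(\abs n\eps^2)\quad\text{in }C^1 .
\end{equation}
This holds for $n\in\Z$ as long as $n\eps$ is bounded and the orbit of $Z$ stays in a compact set.

The $q$-component of an orbit of $Z$ is a reparametrized orbit of $X$, and $s$ changes at the rate $b/\tau$ per unit length.
So $s$ stays bounded over an admissible geodesic, and the flow traverses the geodesic in finite time.

\subsection{Exclusion of singularities}

\begin{lemma}
\label{lma:key}
Let $m\geq3$, $\brt f=0$ and $K=\partial M\cap\spt f$.
Let $\sigma$ be an admissible geodesic with $0$ in the interior of its parameter interval, and let $\xi\neq0$ be normal to $\dot\sigma(0)$ at $p=\sigma(0)$.
Suppose that the Jacobi field with $J(0)=0$ and $J'(0)=\xi^\sharp$ is nonzero whenever $t\neq0$ and $\sigma(t)\in K$.
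Then $\WF_A(f)$ contains no sequence of covectors $\eta_i=\xi_i+\lambda_i\,\der y$ at points $(z_i,y_i)$, $y_i>0$, such that
\begin{equation}
\label{eq:seq}
(z_i,y_i)\to(p,0),\qquad \xi_i\to\xi,\qquad y_i\lambda_i\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that there is such a sequence.
Choose unit vectors $v_i\to\dot\sigma(0)$ at $z_i$ with $\xi_i(v_i)=0$, and put $q_i=(z_i,v_i)$ and $\eps=\eps_i=\sqrt{y_i}$.
In the coordinates $(q,s)$, the chord $(q_i,0)$ has its apex at $(z_i,y_i)$ and is normal to $\eta_i$ there.
By~\eqref{eq:euler} we can continue it in both directions to a broken ray $\gamma_i$ that converges to $\sigma$.
For large $i$ its endpoints are in $E$.

We identify variations of $\gamma_i$ with tangent vectors at $(q_i,0)$.
The apex of $(q,s)$ is $(\pi(q),\eps^2e^{2s})$, so
\begin{equation}
\label{eq:etastar}
\eta_i^*=\pi^*\xi_i+2y_i\lambda_i\,\der s\longrightarrow\pi^*\xi .
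\end{equation}
By lemma~\ref{lma:wf} there is a point $x_i'\in\spt f$ on some chord $\delta^{n_i}(q_i,0)$ of $\gamma_i$, other than the apex of the chord $n=0$, such that $\eta_i^*$ annihilates all variations that fix $x_i'$.
Short geodesics have no conjugate points, so $n_i\neq0$.
Let $\vartheta_i$ be the parameter of $x_i'$ in~\eqref{eq:chord}.
After passing to a subsequence, $n_i\eps\to T$ and $x_i'\to\sigma(t)\in K$, where $t$ is the time along $\sigma$ that corresponds to the flow time $T$.
Note that $t=0$ if and only if $T=0$.

We construct a variation that fixes $x_i'$ and is not annihilated by $\eta_i^*$.
Use an orthonormal frame near $\sigma(t)$ to write $q=(z,v)$ with $v\in S^{m-2}$.
Let $e$ be a vector orthogonal to $\dot\sigma(t)$, to be chosen below.
Let $V_i$ be a tangent vector at $\delta^{n_i}(q_i,0)$ with $v$-component $e_i\to e$.
We determine its other components by requiring that it annihilate the first component of~\eqref{eq:chord} and the function $s+\frac12\log Y$, both taken at $\vartheta=\vartheta_i$.
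Then $V_i$ fixes $x_i'$, also when $\vartheta_i=\pm1$.
Solving these equations, we find that the $s$-component of $V_i$ is $\Order(\eps)$ and its $z$-component is
\begin{equation}
\label{eq:Vz}
-\tfrac12\rho\vartheta_i\tau e_i+\Order(\eps)v+\Order(\eps^2).
\end{equation}
The corresponding variation of $\gamma_i$ is $U_i=\der\delta^{-n_i}V_i$, and by assumption $\eta_i^*(U_i)=0$.

Suppose first that $T\neq0$.
We choose $e=J(t)$, which is nonzero and orthogonal to $\dot\sigma(t)$.
The vectors $V_i$ converge to the vertical lift $V$ of $e$, and $U_i\to\der\Phi_{-T}V$ by~\eqref{eq:euler}.
On $S\partial M$ the flow $\Phi$ is a time change of the geodesic flow.
Hence the $z$-component of $\der\Phi_{-T}V$ is $\tilde J(0)$ plus a multiple of $\dot\sigma(0)$, where $\tilde J$ is the Jacobi field with $\tilde J(t)=0$ and $\tilde J'(t)=e$.
The Wronskian $\langle J',\tilde J\rangle-\langle J,\tilde J'\rangle$ is constant, so~\eqref{eq:etastar} gives
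\begin{equation*}
\lim_{i\to\infty}\eta_i^*(U_i)=\langle J'(0),\tilde J(0)\rangle=-\abs{J(t)}^2\neq0 .
\end{equation*}
This is a contradiction.

Suppose then that $T=0$.
We choose $e=\xi^\sharp$.
Now $\rho=\eps(1+o(1))$ in~\eqref{eq:Vz}, and~\eqref{eq:euler} gives
\begin{equation*}
\der\delta^{-n_i}=\mathrm{id}-n_i\eps\,\der Z+o(n_i\eps).
\end{equation*}
The $z$-component of $Z$ is $e^s\tau v$.
Its derivative along $V_i$ converges to $\tau e$ plus a multiple of $\dot\sigma(0)$.
So the $s$-component of $U_i$ is $\Order(n_i\eps)$, and its $z$-component is
\begin{equation*}
-\eps\tau\bigl(n_i+\tfrac12\vartheta_i\bigr)e+\Order(n_i\eps)\dot\sigma(0)+o(n_i\eps).
\end{equation*}
Since $\xi_i(\dot\sigma(0))\to0$ and $y_i\lambda_i\to0$, we obtain
\begin{equation*}
\eta_i^*(U_i)=-\eps\tau\bigl(n_i+\tfrac12\vartheta_i\bigr)\abs\xi^2+o(n_i\eps).
\end{equation*}
But $\abs{n_i+\frac12\vartheta_i}\geq\frac12\abs{n_i}$, so this is nonzero for large $i$.
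This is again a contradiction.
\end{proof}

\section{Proof of theorem~\ref{thm:spt}}
\label{sec:proof}

We begin with part (1).
Let $c$ be a short geodesic of $\tilde M$ through $p$ in the direction $v$.
The function $y$ is strictly concave along $c$ and along all nearby geodesics.
So $c$ meets $M$ only at $p$, and a nearby geodesic meets $M$ at most in one short segment with endpoints in $E$.

Let $F$ be the extension of $f$ by zero, cut off to a small ball around $p$.
Let $W$ be the analytic weight obtained by starting the integral of $a$ at the beginning of $c_\ell$.
On each geodesic it is a constant multiple of the weight in $\brt$, so $RF=0$ near $\ell=0$.
By (A2), $(p,-\der y)\notin\WF_A(F)$.
Since $y\geq0$ on $\spt F$, (A3) shows that $p\notin\spt F$.

We turn to part (2).
By part (1), the endpoints of $\sigma$ are not in $K$, so $0$ is in the interior of the parameter interval.
By lemma~\ref{lma:key} it suffices to find a sequence in $\WF_A(f)$ that satisfies~\eqref{eq:seq}.

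Let $\phi$ be smooth with $\phi(p)=0$, $\der\phi(p)=\xi$ and $\phi\leq0$ on $K$ near $p$.
After subtracting $d(\cdot,p)^2$ we may assume that $\phi<0$ on $(K\cap\bar B)\setminus\{p\}$ for a small ball $B\subset\partial M$ around $p$.
Since $f$ is continuous and $p\in\spt f$, there are points $(z_j^0,y_j^0)\in\spt f$ with $y_j^0>0$ that converge to $(p,0)$.
Fix a small $h>0$ and any $\mu>0$, and consider the functions
\begin{equation*}
\Psi_j(z,y)=\phi(z)-\mu\sqrt{1+\log^2(y/y_j^0)}
\end{equation*}
on $\spt f\cap(\bar B\times(0,h])$.
They tend to $-\infty$ as $y\to0$, so $\Psi_j$ attains its maximum at some point $(z_j,y_j)$.

Comparing the maximum with the value at $(z_j^0,y_j^0)$ gives
\begin{equation*}
\phi(z_j)\geq\phi(z_j^0)
\quad\text{and}\quad
\abs{\log(y_j/y_j^0)}\leq1+2\mu^{-1}\max_{\bar B}\abs\phi .
\end{equation*}
The second inequality shows that $y_j\to0$, so every accumulation point of $(z_j)$ lies in $K\cap\bar B$.
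By the first one, $\phi\geq0$ at such a point.
Hence $z_j\to p$.

For large $j$ the maximum is therefore attained in $B\times(0,h)$.
By (A3), $\WF_A(f)$ contains the covector
\begin{equation*}
\der\Psi_j(z_j,y_j)=\der\phi(z_j)+\lambda_j\,\der y,
\qquad\text{where }\abs{y_j\lambda_j}\leq\mu .
\end{equation*}
Letting $\mu\to0$ and taking a diagonal sequence, we obtain~\eqref{eq:seq}.
This proves theorem~\ref{thm:spt}.

\section{The disc}
\label{sec:disc}

In this section we prove theorem~\ref{thm:disc}.

\subsection{Long arcs}

Let $\abs E>\pi$ and $\brt f=0$.
After rotating and possibly shrinking $E$, we have $E=\{x\in\partial D;\,\re x<r_0\}$ with $0<r_0<1$.
The integral of $f$ vanishes over every chord that misses $\{\re x\geq r_0\}$.
By Helgason's support theorem, as in~\cite[Section~2.1]{I:disk}, $f$ is supported in this half plane.

Let $0<p<r_0$ and $\zeta\in\partial D$.
There are two chords that start at $\zeta$ and pass at distance $p$ from the origin.
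We claim that the integrals of $f$ over their first halves add up to zero.
If $\re\zeta<r_0$, these halves miss $\spt f$.
If $\re\zeta\geq r_0$, the other endpoints are within $2p$ of $-\zeta$ and so lie in $E$.
The two chords then form a broken ray, and their second halves miss $\spt f$.
This proves the claim.

Let $f_k(r)$ be the real or imaginary part of the $k$th angular Fourier coefficient of $f$.
Taking Fourier coefficients in $\zeta$ gives
\begin{equation*}
\int_{r_0}^1f_k(r)\frac{\cos\bigl(k\arccos p-k\arccos(p/r)\bigr)}{\sqrt{r^2-p^2}}\,r\,\der r=0,
\qquad0<p<r_0 .
\end{equation*}
The left side extends holomorphically to $\im p>0$, so it vanishes there as well.
Let $p$ tend from above to a point of $(r_0,1)$; dominated convergence applies.
For $r>p$ the kernel has a real limit.
For $r<p$ we have $\arccos(p/r)\to-i\operatorname{arcosh}(p/r)$ and $\sqrt{r^2-p^2}\to-i\sqrt{p^2-r^2}$.
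Taking imaginary parts, we obtain
\begin{equation*}
T_{\abs k}(p)\int_{r_0}^pf_k(r)\frac{T_{\abs k}(p/r)}{\sqrt{p^2-r^2}}\,r\,\der r=0,
\qquad r_0<p<1,
\end{equation*}
where $T_{\abs k}$ is the Chebyshev polynomial.
The first factor has finitely many zeros, so the integral vanishes for all $p$.
This is a generalized Abel equation whose kernel is smooth and nonzero on the diagonal.
Applying the Abel operator and differentiating turns it into a homogeneous Volterra equation of the second kind.
Thus $f_k=0$, which proves part (1).

\subsection{Chords and foci}

From now on $\abs E<\pi$, and we rotate so that $E=\{x\in\partial D;\,\re x<-c_0\}$ with $0<c_0<1$.
Let $\Psi$ be a smooth function on the circle, supported outside $\bar E$ and regarded as a function of the angle.
Our goal is to approximate $\Psi'$ by boundary values of functions in the kernel.
Choose $0<c_2<c_1<c_0$ so that $\spt\Psi\subset\{\re x>-c_2\}$.
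Choose $\chi\in C^\infty(D)$ supported in $\{\re x\geq-c_1\}$ and equal to one on $\{\re x\geq-c_2\}$.

A point $(\theta,\beta)$ of the torus $\T=(\R/2\pi\Z)^2$ represents the chord from $e^{i(\theta-\beta)}$ to $e^{i(\theta+\beta)}$.
The chord is \emph{degenerate} if $\sin\beta=0$.
The billiard map is $\delta(\theta,\beta)=(\theta+2\beta,\beta)$.
We define
\begin{equation*}
If(\theta,\beta)=\sin\beta\int_{-1}^1f\bigl(e^{i\theta}(\cos\beta+it\sin\beta)\bigr)\,\der t .
\end{equation*}
For $0<\beta<\pi$ this is the integral of $f$ over the chord.
The operator $I$ maps $C^\infty(D)$ continuously to $C^\infty(\T)$.

We call a function $g$ on $\T$ \emph{symmetric} if $g(\theta,-\beta)=g(\theta+\pi,\beta+\pi)=-g(\theta,\beta)$.
The function $If$ is symmetric.
The symmetric functions are spanned by $e^{ik\theta}\sin l\beta$ with $l\geq1$ and $k+l$ odd.
Let $P$ be the projection onto them obtained by averaging over the two symmetries.

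We write $(k,l)$ for the frequencies dual to $(\theta,\beta)$.
Let $\Pi$ be the projection onto the frequencies with $\abs l>\abs k$, and let $\Lambda$ be the Fourier multiplier $\abs l$.
For symmetric $g$ we set
\begin{equation}
\label{eq:L}
Lg(x)=\frac1{4\pi}\int_0^{2\pi}\frac{\Lambda g}{\sin\beta}\Bigl(\theta,\arccos\re(xe^{-i\theta})\Bigr)\,\der\theta .
\end{equation}
If $g=e^{ik\theta}\sin l\beta$, the integrand is $le^{ik\theta}U_{l-1}(\re(xe^{-i\theta}))$, where $U_{l-1}$ is the Chebyshev polynomial of the second kind.
Since $\abs{U_{l-1}^{(N)}}\leq l^{2N+1}$ on $[-1,1]$, the operator $L$ is bounded from $H^{2N+4}$ to $C^N(D)$.

Using $lU_{l-1}=T_l'$, one finds that $I$ maps the function $x\mapsto lU_{l-1}(\re(xe^{-i\theta_0}))$ to
\begin{equation*}
2\sin(l\beta)\frac{\sin l(\theta-\theta_0)}{\sin(\theta-\theta_0)} ;
\end{equation*}
compare~\cite{LS}.
The quotient is the sum of $e^{ij(\theta-\theta_0)}$ over $\abs j<l$ with $j+l$ odd.
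Integrating against $e^{ik\theta_0}$ therefore gives
\begin{equation}
\label{eq:IL}
ILg=\Pi g\quad\text{for symmetric }g .
\end{equation}

A \emph{chain} is a finite sequence of consecutive nondegenerate chords of a $\delta$-orbit that starts and ends at points of $E$.
For continuous functions we write $g\sim g'$ if $g-g'$ sums to zero over every chain.
The symmetries map chains to chains, so $P$ preserves this relation.
If $If\sim0$, then $\brt f=0$.
By telescoping,
\begin{equation}
\label{eq:move}
g\sim g\circ\delta^{-1}\quad\text{if $g$ vanishes on all chords that end in $E$.}
\end{equation}
Similarly $g\sim g\circ\delta$ if $g$ vanishes on all chords that start in $E$.
In other words, a function can be moved along the orbits across any vertices outside $E$.
Moving it one step forward takes the frequency $(k,l)$ to $(k,l-2k)$.

A nonzero covector $(k,l)$ at $(\theta,\beta)$ with $\abs l\geq\abs k$ has the \emph{focus}
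\begin{equation*}
e^{i\theta}\bigl(\cos\beta+i(k/l)\sin\beta\bigr),
\end{equation*}
which is a point of the chord.
The focus is invariant under the symmetries.
The chords through a point $x$ form the curve $\cos\beta=\re(xe^{-i\theta})$.
Its conormal at a nondegenerate chord is $(\im(xe^{-i\theta}),\sin\beta)$, which has focus $x$.

Let $\Omega\subset\T$ be the set of chords with at least one endpoint in $\{\re x\geq-c_1\}$.
It contains the support of $I(\chi f)$ for every $f$.
The next lemma is a discrete Sturm comparison.
It is here that we need the reflector to contain a half circle.

\begin{lemma}
\label{lma:sturm}
Consider a nonzero covector at a chord of $\Omega$.
If the chord is degenerate, assume that it lies in $\{\re x>0\}$.
Then the covector can be moved forward or backward, crossing only vertices in $\{\re x\geq-c_1\}$, to a covector with a focus in $\{\re x\geq0\}$.
In the degenerate case one can have $\abs l>\abs k$.
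\end{lemma}

\begin{proof}
Let $p_j=e^{i\alpha_j}$, $j\in\Z$, be the vertices of the orbit, so that the $j$th chord runs from $p_j$ to $p_{j+1}$.
The covector moved to this chord is $y_{j+1}\der\alpha_j-y_j\der\alpha_{j+1}$, where $(y_j)$ is an arithmetic progression that is not identically zero.
Here $k=y_{j+1}-y_j$ and $l=-y_j-y_{j+1}$.
So there is a focus if and only if $y_jy_{j+1}\geq0$, and it is
\begin{equation*}
\frac{y_{j+1}p_j+y_jp_{j+1}}{y_j+y_{j+1}} .
\end{equation*}
Put $x_j=\re p_j$.
If $x_j\geq0$ for all $j$, we take any $j$ with $y_jy_{j+1}>0$.
This covers the degenerate chords and the vertical diameter.

In the remaining cases, choose the $\alpha_j$ in arithmetic progression with step $\omega$, where $0<\abs\omega\leq\pi$.
Do this so that one endpoint of the given chord has $\abs{\alpha_j}\leq\arccos(-c_1)$.
The indices satisfying this inequality form an interval, and we may cross the corresponding vertices.
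This interval contains the nonempty interval $j_1\leq j\leq j_2$ on which $\abs{\alpha_j}<\pi/2$.
On the latter $x_j>0$, while $x_{j_1-1}\leq0$ and $x_{j_2+1}\leq0$.

Suppose that none of the chords $j_1-1,\dots,j_2$ has a focus in $\{\re x\geq0\}$.
Then $y_j\neq0$ for $j_1\leq j\leq j_2$, since otherwise $p_j$ would be a focus.
For these $j$ put $A_j^\pm=x_{j\pm1}+x_jy_{j\pm1}/y_j$.
Then
\begin{equation*}
A_j^++A_j^-=2(1+\cos\omega)x_j\geq0 .
\end{equation*}
If $A_{j_1}^-\geq0$, then $y_{j_1-1}/y_{j_1}\geq0$, and the chord $j_1-1$ has a focus with real part $A_{j_1}^-/(1+y_{j_1-1}/y_{j_1})\geq0$.
So $A_{j_1}^-<0$, and in the same way $A_{j_2}^+<0$.

For $j_1\leq j<j_2$ the $j$th chord lies in $\{\re x>0\}$, so $y_jy_{j+1}<0$.
We also have $y_jA_j^+=y_{j+1}A_{j+1}^-$.
Hence $A_j^-<0$ implies $A_j^+>0$, which in turn implies $A_{j+1}^-<0$.
By induction $A_{j_2}^+>0$, a contradiction.
\end{proof}

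\subsection{Solving modulo smooth errors}

Let $Y^s$ be the space of symmetric functions in $H^s(\T)$ supported in $\Omega$, and let $Y^\infty=\bigcap_sY^s$.
We call a function $u\in H^4(\T)$ \emph{good} if
\begin{itemize}
\item it is supported in $\Omega$,
\item its Fourier coefficients with $\abs l<\abs k$ decay rapidly, and
\item all covectors in its smooth wave front set $\WF(u)$ have foci in $\{\re x>-c_2\}$.
\end{itemize}
The good functions form a vector space that is preserved by $P$.

\begin{lemma}
\label{lma:good}
If $u$ is symmetric and good, then $u-I(\chi Lu)\in Y^\infty$.
\end{lemma}

\begin{proof}
The difference is symmetric and supported in $\Omega$.
By~\eqref{eq:IL} it equals $(1-\Pi)u+I((1-\chi)Lu)$.
The first term is smooth, because a symmetric function has no frequencies with $\abs l=\abs k$.
It remains to show that $Lu$ is smooth near every $x_0\in D$ with $\re x_0\leq-c_2$.

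Since $\WF(u)$ avoids $l=0$, we have $\WF(\Lambda u)\subset\WF(u)$.
If $x_0\in\partial D$, then $\Lambda u$ is smooth near the two degenerate chords at $x_0$, as any focus there would be $x_0$.
Split off the part of $\Lambda u$ near these chords with a cutoff that is even in $\beta$.
After division by $\sin\beta$ this part is a smooth function of $(\theta,\cos\beta)$, so its contribution to~\eqref{eq:L} is smooth.

For $x$ near $x_0$, the curve of integration in~\eqref{eq:L} meets the support of the remaining part only where $\sin\beta\neq0$.
The conormals of this curve for $x=x_0$ have focus $x_0$, so they are not in $\WF(\Lambda u)$.
By the rules for pull-backs and push-forwards of wave front sets~\cite[Section~8.2]{Ho}, this contribution is smooth near $x_0$ too.
\end{proof}

\begin{lemma}
\label{lma:param}
For large $s$ there are bounded linear maps $Q:Y^s\to C(D)$ and $S:Y^s\to Y^{s+1}$ such that $Q(Y^\infty)\subset C^\infty(D)$, $S(Y^s)\subset Y^\infty$, and
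\begin{equation*}
IQg\sim g-Sg\quad\text{for all }g\in Y^s .
\end{equation*}
\end{lemma}

\begin{proof}
We will construct a good function $u\sim g$.
The map $g\mapsto u$ will be linear, and for every $N$ it will be bounded from $H^{N'}$ to $H^N$ for some $N'$.
Then $Pu\sim Pg=g$, and we set $Qg=\chi LPu$ and $Sg=Pu-IQg$.
By lemma~\ref{lma:good} the range of $S$ lies in $Y^\infty$.
Since $S$ is bounded into $C(\T)$, it is bounded into $Y^{s+1}$ by the closed graph theorem.

\emph{Step 1: nearly degenerate chords.}
Choose $0<\beta_0<1/10$ so that $\theta_0=\arccos(-c_1)+\beta_0<\arccos(-c_0)$.
With a cutoff in $\beta$, split off a part $g_0$ of $g$ supported in $\abs\beta\leq\beta_0$ and equal to $g$ near $\beta=0$.
We regard $g_0$ as a function on $\R^2$ supported in $\abs\theta\leq\theta_0$.
Let $\Theta$ be a smooth function on $\R$ that vanishes to the left of $-1/10$ and equals one to the right of $1/10$.
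Define
\begin{equation*}
g_0'(\theta,\beta)=\sgn(\beta)\bigl(\Theta(\theta+\beta)-\Theta(\theta-\beta)\bigr)\sum_{j\in\Z}g_0(\theta+2j\beta,\beta).
\end{equation*}
By telescoping, $g_0$ and $g_0'$ have the same sum over every full orbit in $\R^2$ with $\beta\neq0$.
The arc $\abs\theta\leq\theta_0$ is disjoint from $E$, so a chain that enters it passes all the way through.
Hence $g_0'\sim g_0$.
The chords in $\spt g_0'$ lie in $\{\re x>1/2\}$.

Let $\hat g_0$ be the Fourier transform of $g_0$ in $\theta$.
Poisson summation gives
\begin{equation*}
g_0'(\theta,\beta)=\frac{\Theta(\theta+\beta)-\Theta(\theta-\beta)}{2\beta}\sum_{n\in\Z}\hat g_0(\pi n/\beta,\beta)e^{i\pi n\theta/\beta}.
\end{equation*}
For $n\neq0$, each differentiation of the $n$th term costs at most a factor $C\abs{n/\beta}^2$.
If $g_0\in C^{3N+3}$, the derivatives of order at most $N$ of this term are therefore $\Order(\abs{\beta/n}^3)$.
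So $g_0'$ is $C^N$ across $\beta=0$, and $\|g_0'\|_{C^N}\leq C\|g_0\|_{C^{3N+3}}$.

We treat the part of $g$ near $\beta=\pi$ in the same way, after the shift by $(\pi,\pi)$.
Thus $g\sim g_1$, where $g_1$ is supported in a fixed compact set $\Omega_1\subset\Omega$ whose degenerate chords lie in $\{\re x>1/2\}$.

\emph{Step 2: moving the singularities.}
Lemma~\ref{lma:sturm} applies to every nonzero covector over $\Omega_1$.
By compactness we can write $g_1$ exactly as a finite sum of terms $\psi B g_1$.
Here the functions $\psi$ form a partition of unity near $\Omega_1$, and for each $\psi$ the operators $B$ are classical Fourier multipliers of order zero that add up to the identity.
We can arrange that each term is supported near one chord, and that its wave front set lies in a small conic neighborhood of one covector at that chord.

We move each term as lemma~\ref{lma:sturm} prescribes for its covector.
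Since $c_1<c_0$, this is allowed by~\eqref{eq:move}.
We obtain an equivalent function $u_0$, supported near a chord and singular only near a covector with a focus $x_*$ in $\{\re x\geq0\}$.
In particular $\spt u_0\subset\Omega$.
If $\abs l>\abs k$ for this covector, then $u_0$ is good.

\emph{Step 3: a focus at a vertex.}
If $\abs l=\abs k$, then $x_*$ is an endpoint of the chord.
Moving $u_0$ across $x_*$ if necessary, we may assume that $x_*$ is the final point, so that $k=l$.
Let $\psi_1(\theta+\beta)$ be a cutoff to the chords that end near $x_*$, equal to one near $\spt u_0$.
Put
\begin{equation*}
u_1=\psi_1\Pi u_0,\qquad u_2=u_0-u_1=\psi_1(1-\Pi)u_0 .
\end{equation*}
Up to a smooth function, $u_0$ has its spectrum in a narrow cone around one half of the line $k=l$.
On this cone $\Pi$ agrees with a multiplier that depends only on $l-k$, and such a multiplier commutes with $\psi_1$.
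Hence $u_1-\Pi u_0$ and $u_2-(1-\Pi)u_0$ are smooth.

The wave front sets of $u_1$ and $u_2$ only contain directions in this cone.
Off the line $k=l$, the operator $\Pi$ acts microlocally as $0$ or $1$, so there they are contained in $\WF(u_0)$.
On the line, the focus is the final point of the chord, which is near $x_*$.
It follows that $u_1$ is good.

By~\eqref{eq:move} we have $u_2\sim u_2\circ\delta^{-1}$.
Since $\abs l\leq\abs k$ implies $\abs{l-2k}\geq\abs k$, the function $u_2\circ\delta^{-1}$ satisfies the second condition of goodness.
It is supported on chords that start near $x_*$.
Each of its singular covectors either has the initial point as its focus, or is close to the moved covector, whose focus is $x_*$.
So $u_2\circ\delta^{-1}$ is good as well.

Adding up all the good functions gives $u$.
The operations of steps 2 and 3 are bounded on every Sobolev space.
\end{proof}

\begin{lemma}
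\label{lma:fredholm}
Let $s$ be as in lemma~\ref{lma:param}, and let $\mathcal V$ be the space of those $e\in Y^\infty$ for which $e\sim If$ for some $f\in C^\infty(D)$.
For every $e\in\mathcal V$ such an $f$ can be chosen with $\sup\abs f\leq C\|e\|_{H^s}$.
\end{lemma}

\begin{proof}
The operator $S$ is compact on $Y^s$, so $(1-S)Y^s$ is closed and has finite codimension.
Choose $e_1,\dots,e_d\in\mathcal V$ so that the closed space $(1-S)Y^s+\operatorname{span}\{e_j\}$ contains $\mathcal V$, and choose smooth $f_j$ with $If_j\sim e_j$.
By the open mapping theorem, any $e\in\mathcal V$ can be written as
\begin{equation*}
e=(1-S)g+\sum_jt_je_j,\qquad\|g\|_{H^s}+\sum_j\abs{t_j}\leq C\|e\|_{H^s}.
\end{equation*}
This equation shows that $g$ is smooth.
We take $f=Qg+\sum_jt_jf_j$.
\end{proof}

\subsection{Short arcs}

We now prove part (2) of theorem~\ref{thm:disc}.
Let $\zeta(\beta)$ be a smooth, even, $\pi$-periodic function with $\zeta(0)=1$, and put
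\begin{equation*}
G(\theta,\beta)=\bigl(\Psi(\theta+\beta)-\Psi(\theta-\beta)\bigr)\zeta(\beta).
\end{equation*}
We take $\spt\zeta$ so close to $\pi\Z$ that all chords in $\spt G$ lie in $\{\re x>-c_2\}$.
For odd integers $\lambda$, the function $g_\lambda=G\cos\lambda\beta$ belongs to $Y^\infty$.
Since $\Psi=0$ on $E$, telescoping gives $g_\lambda\sim0$.

The Fourier coefficients of $g_\lambda$ are averages of those of $G$ shifted by $\pm\lambda$ in $l$.
Hence, in $C^\infty(\T)$ as $\lambda\to\infty$,
\begin{align*}
\Pi g_\lambda&=g_\lambda+\Order(\lambda^{-\infty}),\\
\Lambda g_\lambda&=\lambda G\cos\lambda\beta+\partial_\beta G\sin\lambda\beta+\Order(\lambda^{-\infty}).
\end{align*}
No chord in $\spt G$ passes through a point with $\re x\leq-c_2$.
So~\eqref{eq:L} shows that $(1-\chi)Lg_\lambda=\Order(\lambda^{-\infty})$ in $C^\infty(D)$.
By~\eqref{eq:IL}, the function $f_\lambda=\chi Lg_\lambda$ satisfies
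\begin{equation*}
If_\lambda=g_\lambda+e_\lambda,\qquad e_\lambda\in Y^\infty,\qquad e_\lambda=\Order(\lambda^{-\infty}).
\end{equation*}
Its boundary values are
\begin{equation*}
f_\lambda(e^{i\theta})=\tfrac12\partial_\beta If_\lambda(\theta,0)=\Psi'(\theta)+\Order(\lambda^{-\infty}).
\end{equation*}

Since $e_\lambda\sim If_\lambda$, we have $e_\lambda\in\mathcal V$.
Lemma~\ref{lma:fredholm} gives $\tilde f_\lambda\in C^\infty(D)$ with $I\tilde f_\lambda\sim e_\lambda$ and $\sup|\tilde f_\lambda|\to0$.
Then $I(f_\lambda-\tilde f_\lambda)\sim0$.
So $f_\lambda-\tilde f_\lambda$ is a smooth function with vanishing broken ray transform, and its boundary values converge uniformly to $\Psi'$.

The functions $\Psi'$ are dense among the continuous functions that vanish on $E$ and have mean zero.
Conversely, let $\brt f=0$.
Short chords with endpoints in $E$ show that $f=0$ on $E$, and regular polygons with one vertex in $E$ show in the limit that $\int_{\partial D}f=0$.
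This completes the proof of theorem~\ref{thm:disc}.

\begin{thebibliography}{99}

\bibitem{B}
J.~Boman.
An example of non-uniqueness for a generalized Radon transform.
\emph{J. Anal. Math.}, 61:395--401, 1993.

\bibitem{BQ}
J.~Boman and E.~T. Quinto.
Support theorems for real-analytic Radon transforms.
\emph{Duke Math. J.}, 55:943--948, 1987.

\bibitem{dHI}
M.~V. de~Hoop and J.~Ilmavirta.
Abel transforms with low regularity with applications to X-ray tomography on spherically symmetric manifolds.
\emph{Inverse Problems}, 33:124003, 2017.

\bibitem{E}
G.~Eskin.
Inverse boundary value problems in domains with several obstacles.
\emph{Inverse Problems}, 20:1497--1516, 2004.

\bibitem{FSU}
B.~Frigyik, P.~Stefanov, and G.~Uhlmann.
The X-ray transform for a generic family of curves and weights.
\emph{J. Geom. Anal.}, 18:89--108, 2008.

\bibitem{Ho}
L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators I}.
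Springer, second edition, 1990.

\bibitem{H}
M.~Hubenthal.
The broken ray transform in $n$ dimensions with flat reflecting boundary.
\emph{Inverse Probl. Imaging}, 9:143--161, 2015.

\bibitem{I:disk}
J.~Ilmavirta.
Broken ray tomography in the disc.
\emph{Inverse Problems}, 29:035008, 2013.

\bibitem{I:bdy}
J.~Ilmavirta.
Boundary reconstruction for the broken ray transform.
\emph{Ann. Acad. Sci. Fenn. Math.}, 39:485--502, 2014.

\bibitem{I:refl}
J.~Ilmavirta.
A reflection approach to the broken ray transform.
\emph{Math. Scand.}, 117:231--257, 2015.

\bibitem{IP}
J.~Ilmavirta and G.~P. Paternain.
Broken ray tensor tomography with one reflecting obstacle.
\emph{Comm. Anal. Geom.}, 30, 2022. arXiv:1805.04947.

\bibitem{IS}
J.~Ilmavirta and M.~Salo.
Broken ray transform on a Riemann surface with a convex obstacle.
\emph{Comm. Anal. Geom.}, 24:379--408, 2016.

\bibitem{JR}
S.~R. Jathar and J.~Railo.
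Survey on broken ray transforms.
arXiv:2410.04908.

\bibitem{KS}
C.~Kenig and M.~Salo.
The Calder\'on problem with partial data on manifolds and applications.
\emph{Anal. PDE}, 6:2003--2048, 2013.

\bibitem{L}
V.~F. Lazutkin.
The existence of caustics for a billiard problem in a convex domain.
\emph{Math. USSR Izv.}, 7:185--214, 1973.

\bibitem{LS}
B.~F. Logan and L.~A. Shepp.
Optimal reconstruction of a function from its projections.
\emph{Duke Math. J.}, 42:645--659, 1975.

\bibitem{MST}
M.~Mazzucchelli, M.~Salo, and L.~Tzou.
A general support theorem for analytic double fibration transforms.
arXiv:2306.05906.

\bibitem{Me}
R.~B. Melrose.
Equivalence of glancing hypersurfaces.
\emph{Invent. Math.}, 37:165--191, 1976.

\bibitem{MSU}
F.~Monard, P.~Stefanov, and G.~Uhlmann.
The geodesic ray transform on Riemannian surfaces with conjugate points.
\emph{Comm. Math. Phys.}, 337:1491--1513, 2015.

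\bibitem{MH}
S.~Moon and M.~Haltmeier.
Analytic inversion of a conical Radon transform arising in application of Compton cameras on the cylinder.
\emph{SIAM J. Imaging Sci.}, 10:535--557, 2017.

\bibitem{Mu}
R.~G. Mukhometov.
Problems of integral geometry in a domain with a reflecting part of the boundary.
\emph{Dokl. Akad. Nauk SSSR}, 296:279--283, 1987.

\bibitem{SU}
P.~Stefanov and G.~Uhlmann.
Integral geometry of tensor fields on a class of non-simple Riemannian manifolds.
\emph{Amer. J. Math.}, 130:239--268, 2008.

\bibitem{UV}
G.~Uhlmann and A.~Vasy.
The inverse problem for the local geodesic ray transform.
\emph{Invent. Math.}, 205:83--120, 2016.

\bibitem{Z}
Y.~Zhang.
Artifacts in the inversion of the broken ray transform in the plane.
\emph{Inverse Probl. Imaging}, 14:1--26, 2020.

\end{thebibliography}

\end{document}
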